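\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\siglow}{\underline{\sigma}}
\newcommand{\sighigh}{\overline{\sigma}}
\newcommand{\sigS}{\sigma_\ell^{\mathrm{Sch}}}
\newcommand{\sigG}{\sigma_\ell^{\mathrm{G}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the spherical Blaschke-Lebesgue bounds]{A short proof of exponential bounds for the spherical Blaschke-Lebesgue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

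\begin{document}

\begin{abstract}
Hall, Prymak and Sujsuntinukul compared the least volume of a body of constant width $w\in(0,\pi)$ in $\Sph^n$ with the volume of the ball of that width, and bounded the ratio exponentially from both sides. We give a short proof of their theorem, for all widths and with the same constants. The upper bounds come from an arbitrary completion of an explicit set and a covering by $n$ sets of known volume. The Gaussian lower bound comes from one application of the subadditivity of entropy. This also improves the constant slightly: a body of constant width $\pi/2$ occupies at least the fraction $(\sqrt3/4)^{n+1}$ of $\Sph^n$.
\end{abstract}

\maketitle

\section{Introduction}

Among plane convex bodies of a given constant width, the Reuleaux triangle has the least area. The Blaschke-Lebesgue problem asks for the minimizers in higher dimensions, where only estimates are available. Schramm \cite{SchrammVol} showed that a body of constant width in $\R^n$ has at least $(\sqrt3-1)^n$ times the volume of the ball of the same width. Arman, Bondarenko, Nazarov, Prymak and Radchenko \cite{ABNPR} found bodies for which this ratio is below $0.9^n$ when $n$ is large.

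This note concerns the same question on the unit sphere $\Sph^n\subset\R^{n+1}$, $n\ge2$. Write $\mu_n$ for the spherical measure, $\B^n(r)$ for a geodesic ball of radius $r$, and $\mathcal C_n(w)$ for the family of spherical convex bodies of constant width $w\in(0,\pi)$. The quantities of interest are the least relative effective radius
\[
\sigma_n(w):=\inf_{K\in\mathcal C_n(w)}\left(\frac{\mu_n(K)}{\mu_n(\B^n(w/2))}\right)^{1/n}
\]
and its limits $\siglow(w):=\liminf_{n}\sigma_n(w)$ and $\sighigh(w):=\limsup_{n}\sigma_n(w)$. For the central width $w=\pi/2$, Bezdek \cite{Bezdek} conjectured that the orthant is a minimizer, which would give $\siglow(\pi/2)=1/\sqrt2$. Hall, Prymak and Sujsuntinukul \cite{HPS} obtained non-trivial bounds for every width.

We recall their constants. Throughout the paper,
\[
c:=|\cos w|,\qquad \theta:=\cos^{-1}\sqrt c,\qquad \tau:=\max\{\cos w,0\}.
\]
The lower constant is $\sigma_\ell:=\max\{\sigS,\sigG\}$. Its first term is
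\[
\sigS(w):=\frac{2\sqrt c\,(\sqrt{1+2c}-\sqrt c)}{1+c}\quad(w\le\pi/2),
\qquad
\sigS(w):=\frac{2\sqrt c}{1+c}\quad(w>\pi/2).
\]
For the second, take $R:=1+2\cot w$ if $w\le\pi/2$ and $R:=1$ otherwise. With $\xi(w)$ denoting the smallest positive root of
\begin{equation}\label{eq:quartic}
R^2\xi^4+\xi^2-2\sqrt{1+R^2}\,\xi+1,
\end{equation}
set
\[
\sigG(w):=\frac{\sin\bigl(\sin^{-1}\xi(w)+\max\{0,\,w/2-\pi/4\}\bigr)}{\sin(w/2)}.
\]
The upper constant is $\sigma_u(w):=L(w)/(2\sin(w/2))$. For $w\le\pi/2$, the number $L(w)$ is the maximum of $(\alpha^{2/3}+\beta^{2/3})^{3/2}$ over the compact set
\[
\mathcal A_w:=\Bigl\{(\alpha,\beta)\in\R_+^2:\ \alpha^2+\beta^2\le1,\ \ \sqrt c\,\sqrt{1-\alpha^2-\beta^2}-\sqrt{1-c}\,\beta\ge\tau\Bigr\}.
\]
For $w>\pi/2$, it is
\begin{equation}\label{eq:Lplus}
L(w):=\sup_{0\le\varphi\le\pi/2}\frac{\cot\theta\,(\cos^{2/3}\varphi+\sin^{2/3}\varphi)^{3/2}}{\sqrt{\cos^2\varphi+\cot^2\theta}}.
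\end{equation}
Our aim is a simpler proof of the main result of \cite{HPS}.

\begin{theorem}\label{thm:main}
For every $w\in(0,\pi)$,
\[
0<\sigma_\ell(w)\le\siglow(w)\le\sighigh(w)\le\sigma_u(w)<1.
\]
\end{theorem}

The upper bound is proved in Section~\ref{sec:upper}, for all widths together. We start from essentially the same set as \cite{HPS}, a spherical version of the one in \cite{ABNPR}, but we never need to identify its completion. As in those papers, the volume is estimated orthant by orthant. Here the integrals and Stirling's formula are replaced by the classical fact that an astroid is an envelope of ellipses. Section~\ref{sec:schramm} obtains $\sigS$ from Schramm's reflection idea \cite{SchrammVol,SchrammIll}, which was carried to the sphere in \cite{Bezdek,HPS}. We reduce it to one linear inequality.

The main change is in Section~\ref{sec:gauss}. In \cite{HPS}, the bound $\sigG$ requires an iterated Moreau decomposition, estimates of a Gaussian autocorrelation integral, and a bootstrap on the exponent. We use one separation argument and one entropy inequality. The resulting estimate holds in every dimension and is slightly stronger. At $w=\pi/2$ it replaces the base $\xi(\pi/2)=0.43174\ldots$ (announced earlier by Nazarov, according to \cite{HPS}) by $\sqrt3/4=0.43301\ldots$. The passage to $w>\pi/2$ by isoperimetry is taken from \cite{HPS}.

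The idea of producing two points of a cone from one point and an arbitrary difference is already in the autocorrelation argument of \cite{HPS}, and is in the spirit of Rogers and Shephard \cite{RS}; see \cite{MMX} for entropic forms of their inequality. Our extremal argument resembles the doubling arguments of information theory, such as \cite{GN}. Gaussian vectors mapped into cones are also combined with entropy estimates in the preprint \cite{Mahler}. No result of these papers is used below.

\section{Background from spherical geometry}\label{sec:basic}

Let $d(x,y):=\cos^{-1}\langle x,y\rangle$, let $\B^n(x,r)$ be the closed ball of radius $r$ about $x\in\Sph^n$, and let $\nu_n:=\mu_n/\mu_n(\Sph^n)$. For closed $A\subset\Sph^n$, the polar set and the parallel sets are
\[
A^*:=\bigcap_{a\in A}\B^n(a,\pi/2),\qquad A_t:=\bigcup_{a\in A}\B^n(a,t).
\]
A spherical convex body $K$ satisfies $K^{**}=K$. It has constant width $w$ if $\min_{y\in K^*}(\pi-d(x,y))=w$ whenever the hemisphere centered at $x$ supports $K$. We quote three standard facts, all of which are also quoted in \cite{HPS}.

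\begin{itemize}
\item[(F1)] If $K\in\mathcal C_n(w)$, then $\diam K=w$ \cite[Theorem~5]{LM} and $K^*\in\mathcal C_n(\pi-w)$ \cite[Section~2]{HW}.
\item[(F2)] For $0<\delta\le\pi/2$, the members of $\mathcal C_n(\delta)$ are exactly the complete sets of diameter $\delta$, that is, the sets with $K=\bigcap_{x\in K}\B^n(x,\delta)$ \cite[Theorem~2]{Lassak}. By Zorn's lemma, every set of diameter at most $\delta$ therefore lies in a member of $\mathcal C_n(\delta)$.
\item[(F3)] (L\'evy's isoperimetric inequality \cite[Section~2.1]{Ledoux}.) Let $r,t>0$ and $r+t<\pi$. If $A$ is closed and $\nu_n(A)\ge\nu_n(\B^n(r))$, then $\nu_n(A_t)\ge\nu_n(\B^n(r+t))$.
\end{itemize}

Two elementary observations will also be needed. Prolonging the geodesic from $x$ to $a$ by the length $t$ shows that, for $0\le t\le r\le\pi/2$,
\begin{equation}\label{eq:balls}
\B^n(a,t)\subset\B^n(x,r)\quad\Longrightarrow\quad d(a,x)\le r-t.
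\end{equation}
Also, $\nu_n(\B^n(r))=\int_0^r\sin^{n-1}t\,dt\big/\int_0^\pi\sin^{n-1}t\,dt$, so
\begin{equation}\label{eq:cap}
\lim_{n\to\infty}\nu_n(\B^n(r))^{1/n}=\sin r\qquad(0<r\le\pi/2).
\end{equation}

\section{Upper bounds for all widths}\label{sec:upper}

\subsection{The construction}

Points of $\Sph^n$ are written as $(x_0,y)\in\R\times\R^n$, and $p:=(1,0)$. The vectors $y^+,y^-\in\R^n_+$ are the coordinatewise positive and negative parts of $y=y^+-y^-$.

\begin{lemma}\label{lem:body}
There is $K\in\mathcal C_n(w)$ such that every $(x_0,y)\in K$ satisfies $x_0\ge0$ and $(\|y^+\|,\|y^-\|)\in\mathcal A_w$.
\end{lemma}

\begin{proof}
Let $\delta:=\cos^{-1}c=\min\{w,\pi-w\}$. Since $c^2\le c\le(1+c)/2$, we have $\delta/2\le\theta\le\delta$. Consider
\[
S:=\bigl\{(\sqrt c,\sqrt{1-c}\,u):u\in\Sph^{n-1}\cap\R^n_+\bigr\}\cup\B^n(p,\delta-\theta).
\]
Points of the first part have inner products at least $c$ with each other and lie at distance $\theta$ from $p$. The triangle inequality through $p$ handles all other pairs, so $\diam S\le\delta$. By (F2), $S\subset M$ for some $M\in\mathcal C_n(\delta)$. Take $K:=M$ if $w\le\pi/2$ and $K:=M^*$ otherwise. By (F1), $K\in\mathcal C_n(w)$, and $\langle x,v\rangle\ge\tau$ for all $x\in K$ and $v\in S$.

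Let $x=(x_0,y)\in K$ and $\beta:=\|y^-\|$. The choice $v=p$ gives $x_0\ge0$, so it remains to check that
\[
\sqrt c\,x_0-\sqrt{1-c}\,\beta\ge\tau.
\]
If $\beta>0$, choose $v=(\sqrt c,\sqrt{1-c}\,y^-/\beta)$. If $\beta=0$ and $w>\pi/2$, the inequality follows from $x_0\ge0$. If $\beta=0$ and $w\le\pi/2$, apply \eqref{eq:balls} to $\B^n(p,w-\theta)\subset K\subset\B^n(x,w)$ to get $x_0\ge\cos\theta=\sqrt c$.
\end{proof}

\subsection{Estimating the effective radius}

Denote by $\Omega_n$ the volume of the Euclidean unit ball in $\R^n$.

\begin{lemma}\label{lem:astroid}
For $L>0$, the set $Y_L:=\{y\in\R^n:\|y^+\|^{2/3}+\|y^-\|^{2/3}\le L^{2/3}\}$ has volume at most $en(L/2)^n\Omega_n$.
\end{lemma}

\begin{proof}
For $a,b>0$, let $E(a,b):=\{y:\|y^+\|^2/a^2+\|y^-\|^2/b^2\le1\}$. This is the unit ball with positive coordinates stretched by $a$ and negative ones by $b$. Summing over the orthants, its volume is $((a+b)/2)^n\Omega_n$.

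By scaling, assume $L=1$. Given $y\in Y_1$, choose $k\in\{1,\dots,n\}$ with $(k-1)/n\le\|y^+\|^{2/3}\le k/n$, and put $a:=k/n$, $b:=(n+1-k)/n$. Then $\|y^+\|^{2/3}\le a$ and $\|y^-\|^{2/3}\le b$, whence
\[
\frac{\|y^+\|^2}{a^2}+\frac{\|y^-\|^2}{b^2}\le\|y^+\|^{2/3}+\|y^-\|^{2/3}\le1.
\]
So $Y_1$ is covered by $n$ sets $E(a,b)$ with $a+b=1+1/n$, and $(1+1/n)^n<e$.
\end{proof}

\begin{proposition}\label{prop:upper}
For all $w\in(0,\pi)$, we have $\sigma_n(w)\le(en(n+1))^{1/n}\sigma_u(w)$ and $\sigma_u(w)<1$.
\end{proposition}

\begin{proof}
For $w>\pi/2$, the set $\mathcal A_w$ is the quarter ellipse $\alpha^2+\beta^2/c\le1$. Its arc consists of the points $(\sin\varphi,\cos\varphi)\cot\theta/\sqrt{\cos^2\varphi+\cot^2\theta}$, $0\le\varphi\le\pi/2$. In view of \eqref{eq:Lplus}, for every $w$ we thus have
\[
L:=L(w)=\max_{\mathcal A_w}\,(\alpha^{2/3}+\beta^{2/3})^{3/2}.
\]
With $K$ as in Lemma~\ref{lem:body}, the sector $\{rx:0\le r\le1,\ x\in K\}$ lies in $[0,1]\times Y_L$ and has volume $\mu_n(K)/(n+1)$. Hence $\mu_n(K)\le en(n+1)(L/2)^n\Omega_n$. Orthogonal projection gives $\mu_n(\B^n(w/2))\ge\Omega_n\sin^n(w/2)$, and the first claim follows.

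The second claim says that $L<2\sin(w/2)$. For $w>\pi/2$, H\"older's inequality gives, on $\mathcal A_w$,
\[
(\alpha^{2/3}+\beta^{2/3})^{3/2}\le(\alpha^2+\beta^2/c)^{1/2}(1+\sqrt c)\le1+\sqrt c<\sqrt{2(1+c)}=2\sin(w/2).
\]
For $w\le\pi/2$, put $m:=\sqrt{1-c}$. On $\mathcal A_w$ we have $1-\alpha^2-\beta^2\ge c+2m\beta$: square the defining inequality if $c>0$, and note that $\beta=0$ if $c=0$. Equivalently, $\alpha^2+(\beta+m)^2\le2m^2$, so $\alpha+\beta\le m$ by Cauchy--Schwarz. Together with the power mean inequality, this yields
\[
(\alpha^{2/3}+\beta^{2/3})^{3/2}\le\sqrt2\,(\alpha+\beta)\le\sqrt2\,m=2\sin(w/2).
\]
Equality requires $\alpha=\beta$ in the first step and $\alpha=\beta+m$ in the second. These are incompatible, and the maximum $L$ is attained, so $L<2\sin(w/2)$.
\end{proof}

\section{Lower bounds by reflection}\label{sec:schramm}

\begin{proposition}\label{prop:schramm}
For all $w\in(0,\pi)$, we have $\siglow(w)\ge\sigS(w)$.
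\end{proposition}

\begin{proof}
As $\sigS(\pi/2)=0$, we may assume $c>0$. Given $K\in\mathcal C_n(w)$, let $A:=K$ if $w<\pi/2$ and $A:=K^*$ otherwise. By (F1) and (F2), $\langle a,a'\rangle\ge c$ for all $a,a'\in A$, and
\[
K=\{x\in\Sph^n:\langle x,a\rangle\ge\tau\text{ for all }a\in A\}.
\]
Let $q$ be the point nearest to the origin in the Euclidean convex hull of $A$. Then $\|q\|^2\ge c$ by bilinearity, and $\langle q,a\rangle\ge\|q\|^2$ on $A$ by minimality. So $o:=q/\|q\|$ satisfies $\langle o,a\rangle\ge\sqrt c$ on $A$.

The Euclidean diameter of $A$ is at most $2b$, where $b:=\sqrt{(1-c)/2}$. Hence, for each unit vector $u\perp o$, there is a sign such that $\langle\pm u,a\rangle\ge-b$ for all $a\in A$. With this sign and $0\le\varphi\le\pi/2$,
\[
\langle o\cos\varphi\pm u\sin\varphi,\,a\rangle\ge\sqrt c\cos\varphi-b\sin\varphi\qquad(a\in A).
\]
The right side decreases in $\varphi$ and equals $\tau$ at some $r\in(0,\pi/2)$ depending only on $w$. Thus $K$ and its reflection in the axis $\R o$ together cover $\B^n(o,r)$. It follows that $\nu_n(K)\ge\frac12\nu_n(\B^n(r))$, and \eqref{eq:cap} gives $\siglow(w)\ge\sigma:=\sin r/\sin(w/2)$.

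It remains to compute $\sigma$. If $w<\pi/2$, then $\sin(w/2)=b$, and squaring $\sqrt c\cos r=c+b\sin r$ gives $(1+c)\sigma^2+4c\sigma-4c=0$. The positive root is $\sigS(w)$. If $w>\pi/2$, then $\tan r=\sqrt c/b$, so $\sin^2r=2c/(1+c)$, while $\sin^2(w/2)=(1+c)/2$. Again $\sigma=\sigS(w)$.
\end{proof}

\section{Gaussian lower bounds by entropy}\label{sec:gauss}

\subsection{The central width and below}

We prove the following estimate, which holds in every dimension.

\begin{proposition}\label{prop:entropy}
Let $0<w\le\pi/2$ and $\rho:=\cot(w/2)$. Every $K\in\mathcal C_n(w)$ satisfies
\[
\nu_n(K)\ge\bigl(4\rho^2+\tfrac43\bigr)^{-(n+1)/2}.
\]
In particular, $\nu_n(K)\ge(\sqrt3/4)^{n+1}$ when $w=\pi/2$.
\end{proposition}

Put $N:=n+1$, and let $C,C^*\subset\R^N$ be the closed convex cones generated by $K$ and $K^*$. Thus $C^*$ is the set of vectors having non-negative inner product with all of $C$. The geometry enters only through the next lemma.

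\begin{lemma}\label{lem:sep}
There is an even continuous map $y\colon\R^N\to\R^N$ such that $y(z)+z\in C$, $y(z)-z\in C$ and $\|y(z)\|\le\rho\|z\|$ for all $z$.
\end{lemma}

\begin{proof}
Since $\diam K^*=\pi-w$ and $\cos w=c\ge0$, any $a,b\in C^*$ satisfy
\[
(1+c)\|a+b\|^2-(1-c)\|a-b\|^2=2c(\|a\|^2+\|b\|^2)+4\langle a,b\rangle\ge0.
\]
In other words, $\|a-b\|\le\rho\|a+b\|$.

Fix $z$, and suppose that the compact convex set $\{(v+z,v-z):\|v\|\le\rho\|z\|\}$ misses the cone $C\times C$. Separation then provides $a,b\in C^*$ with $\langle a+b,v\rangle+\langle a-b,z\rangle<0$ whenever $\|v\|\le\rho\|z\|$. Maximizing over $v$ gives $\rho\|z\|\|a+b\|<\|z\|\|a-b\|$, a contradiction.

Hence the closed convex set $(C+z)\cap(C-z)$ is non-empty, and its unique point $y(z)$ of least norm has $\|y(z)\|\le\rho\|z\|$. Clearly $y(-z)=y(z)$. The function $z\mapsto\|y(z)\|$ is convex and finite, hence continuous. By uniqueness, $y$ is continuous too.
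\end{proof}

For a random vector $X$ with density $f$ and finite second moment, the entropy is $h(X):=-\int f\log f\in[-\infty,\infty)$. It is unchanged by volume-preserving homeomorphisms, and $h(X,X')\le h(X)+h(X')$, with equality for independent vectors; see \cite[Chapter~8]{CT}. If $X$ takes values in $C$ and $\E\|X\|^2\le sN$, then Jensen's inequality and polar coordinates give
\begin{equation}\label{eq:gibbs}
h(X)\le\frac{\E\|X\|^2}{2s}+\log\int_Ce^{-\|x\|^2/(2s)}\,dx\le\frac N2\log(2\pi es)+\log\nu_n(K).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Put $s:=4\rho^2+\frac43$. Let $\mathcal X$ be the class of random vectors $X$ that have a density, take values in $C$, and satisfy
\[
\|\E X\|\le2\rho\sqrt N,\qquad \E\|X\|^2\le sN.
\]
The number $H:=\sup_{X\in\mathcal X}h(X)$ is finite. Indeed, \eqref{eq:gibbs} bounds it from above, and $\mathcal X$ contains a uniform random point of $C\cap\{\|x\|\le1\}$.

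Take $X\in\mathcal X$ and an independent standard Gaussian vector $Z$ in $\R^N$. Define
\[
Y:=y(Z),\qquad X_\pm:=\tfrac12X+Y\pm Z.
\]
The map $(X,Z)\mapsto(X_+,X_-)$ is the shear $(x,z)\mapsto(x+2y(z),z)$ followed by the linear map $(x,z)\mapsto(x/2+z,\,x/2-z)$ of determinant $\pm1$. It is therefore a volume-preserving homeomorphism. So $X_\pm$ have densities, and
\begin{equation}\label{eq:subadd}
h(X)+h(Z)=h(X_+,X_-)\le h(X_+)+h(X_-).
\end{equation}

We claim that $X_\pm\in\mathcal X$. By Lemma~\ref{lem:sep}, both take values in $C$, and $\|\E Y\|^2\le\E\|Y\|^2\le\rho^2N$. Moreover, $\E\langle Y,Z\rangle=0$ because $y$ is even. Hence $\|\E X_\pm\|\le\frac12\|\E X\|+\|\E Y\|\le2\rho\sqrt N$, and
\[
\E\|X_\pm\|^2=\tfrac14\E\|X\|^2+\langle\E X,\E Y\rangle+\E\|Y\|^2+N\le\Bigl(\frac s4+3\rho^2+1\Bigr)N=sN.
\]
This proves the claim.

Now \eqref{eq:subadd} gives $h(X)+h(Z)\le2H$. Taking the supremum over $X$, we get $H\ge h(Z)=\frac N2\log(2\pi e)$. Comparison with \eqref{eq:gibbs} yields $\nu_n(K)\ge s^{-N/2}$.
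\end{proof}

The next lemma compares this estimate with the quartic of \cite{HPS}.

\begin{lemma}\label{lem:root}
For $R\ge1$, the polynomial \eqref{eq:quartic} has a root in $\bigl(0,(4R^2+\frac43)^{-1/2}\bigr)$.
\end{lemma}

\begin{proof}
The value at $0$ is $1$. With $s:=4R^2+\frac43>5$, the value at $s^{-1/2}$ is $s^{-2}$ times $s^2+\frac54s-\frac13-\sqrt{s^4+\frac83s^3}$. This is negative, because
\[
s^4+\tfrac83s^3-\bigl(s^2+\tfrac54s-\tfrac13\bigr)^2=\frac s{48}\bigl((s-5)(8s-3)+25\bigr)-\frac19>0.\qedhere
\]
\end{proof}

For $w\le\pi/2$ we have $\rho=2\cot w+\tan(w/2)\le R$. So Proposition~\ref{prop:entropy}, \eqref{eq:cap} and Lemma~\ref{lem:root} give
\begin{equation}\label{eq:below}
\siglow(w)\ge\frac{(4\rho^2+\frac43)^{-1/2}}{\sin(w/2)}>\frac{\xi(w)}{\sin(w/2)}=\sigG(w).
\end{equation}
The second expression in \eqref{eq:below} simplifies to $\sqrt{3/(8+4\cos w)}$.

\subsection{Above the central width}

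As in \cite{HPS}, a wider body is compared with a parallel set of a body of central width. An inclusion is all that is needed.

\begin{proposition}\label{prop:above}
For $\pi/2<w<\pi$, we have $\siglow(w)\ge\sigG(w)$.
\end{proposition}

\begin{proof}
Put $t:=w/2-\pi/4$ and $r:=\sin^{-1}\xi(w)$. Lemma~\ref{lem:root} with $R=1$ shows that $\sin r<\sqrt3/4$, so $r+t<\pi/2$. By \eqref{eq:cap}, we have $\nu_n(\B^n(r))\le(\sqrt3/4)^{n+1}$ for all large $n$. Fix such an $n$ and $K\in\mathcal C_n(w)$.

Since $\diam K^*=\pi/2-2t$, the set $(K^*)_t$ has diameter at most $\pi/2$. By (F2), it lies in some $M\in\mathcal C_n(\pi/2)$. For $x\in M$ and $a\in K^*$, we have $\B^n(a,t)\subset M\subset\B^n(x,\pi/2)$, so $d(x,a)\le\pi/2-t$ by \eqref{eq:balls}. Therefore $M_t\subset K^{**}=K$.

Proposition~\ref{prop:entropy} gives $\nu_n(M)\ge\nu_n(\B^n(r))$, and then (F3) gives $\nu_n(K)\ge\nu_n(\B^n(r+t))$. By \eqref{eq:cap}, $\siglow(w)\ge\sin(r+t)/\sin(w/2)=\sigG(w)$.
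\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} gives $\sighigh(w)\le\sigma_u(w)<1$. Propositions~\ref{prop:schramm} and~\ref{prop:above}, together with \eqref{eq:below}, give $\siglow(w)\ge\sigma_\ell(w)$. Finally, $0<\xi(w)<\sqrt3/4$ by Lemma~\ref{lem:root}, so $\sigma_\ell(w)\ge\sigG(w)>0$.
\end{proof}

\end{document}
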